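\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ql}{\ensuremath{q_{\mathrm{list}}}}
\newcommand{\avg}[1]{\langle #1 \rangle}

\begin{document}

\title{Edge-coloring linear hypergraphs in a single pass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Faber and Harris proved that an $n$-vertex linear hypergraph whose edges have between $i$ and $C_{i,\epsilon}\sqrt{n}$ vertices can be edge-colored from any lists of size $(1+\epsilon)\frac{n}{i-1}$. Their proof rests on the list-coloring theorems of Kahn and of Vu. We give a short proof that uses neither. It colors the edges one at a time, and its only outside ingredient is Azuma's inequality.
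\end{abstract}

\maketitle

\section{Introduction}
Throughout, $H=(V,E)$ is a hypergraph on $n$ vertices. It is \emph{linear} if no two distinct edges share more than one vertex. Its \emph{minimum rank} $\rho$ and \emph{maximum rank} $P$ are the smallest and largest sizes of an edge.

An edge coloring is \emph{proper} if intersecting edges get different colors, and $q(H)$ is the least number of colors in such a coloring. The list version $\ql(H)$ is the least $Q$ such that, whenever each edge is given a palette of $Q$ colors, some proper coloring gives each edge a color from its own palette.

Much of the interest in these parameters comes from a problem of Erd\H{o}s, Faber and Lov\'asz.
\begin{conjecture}[EFL]
Every $n$-vertex linear hypergraph with $\rho\geq 2$ has $q(H)\leq n$.
\end{conjecture}

Kahn \cite{kahn92} proved this asymptotically, and Kang, Kelly, K\"uhn, Methuku and Osthus \cite{efl} proved it for all large $n$; the history is surveyed in \cite{survey}. Faber and Harris \cite{fh} found that far fewer colors suffice, even with lists, when the edges are neither very small nor very large. We give a new proof of their theorem. (They state it for $i\geq 3$; allowing $i=2$ costs nothing here.)

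\begin{theorem}[\cite{fh}]
\label{main-thm}
Given an integer $i\geq 2$ and $\epsilon>0$, there is $C_{i,\epsilon}>0$ such that every $n$-vertex linear hypergraph $H$ with $\rho\geq i$ and $P\leq C_{i,\epsilon}\sqrt n$ satisfies
$$
\ql(H)\leq (1+\epsilon)\frac{n}{i-1}.
$$
\end{theorem}

The proof in \cite{fh} divides the edges into dyadic size classes. It colors the edges of bounded size by Kahn's list edge-coloring theorem \cite{kahn96}, and each remaining class by Vu's theorem on locally sparse graphs \cite{vu}. It then merges the colorings by an induction and two random partitions of the colors. Most of the difficulty lies in the two quoted theorems, each of which was proved by an iterated semi-random (``nibble'') argument. Later work on edges of unbounded size \cite{efl,codegree} also separates the edges by size and relies on Kahn's theorem and on coloring theorems for locally sparse graphs.

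The proof below treats all edge sizes together and quotes no coloring theorem. It needs no nibble, no local lemma and no reserved colors. We go through the edges once, from largest to smallest, and give each a random color according to certain weights. One application of Azuma's inequality, a telescoping sum and a second-moment calculation show that every edge can be colored in this way.

The closest earlier work in method is on online edge coloring of \emph{graphs}, by Blikstad, Svensson, Vintan and Wajc. Our procedure is a variant of their algorithm in \cite{bsvw25}, from which we take the reweighting rule, the cap on the weights, and the use of Azuma's inequality for a sum of weights over a palette. The telescoping inequality \eqref{tele-eq} is the hypergraph form of one in \cite{bsvw24}. Capped color weights go back to Johansson \cite{johansson}. Similar one-pass processes are used for vertex coloring by Martinsson \cite{martinsson} and by Brada\v{c} et al.\ \cite{bfssz}, and our weighted average $\avg{\cdot}$ plays the role of the change of measure in \cite{martinsson}. Taking the edges in order of decreasing size is a standard device for EFL \cite{cl,kahn92}.

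The main new step is Proposition~\ref{moment-prop}. It controls the weight lost to the cap by a second moment over the colors of one palette, and it works equally well for edges of size $3$ and of size $C_{i,\epsilon}\sqrt n$.

\section{Preliminaries}
\subsection{Notation}
Let $H$ be linear with $\rho\geq i\geq 2$, and put $D=n/(i-1)$. Order the edges by non-increasing size, breaking ties arbitrarily. For an edge $e$ and a vertex $v\in e$, let
\begin{itemize}
\item $N(e)$ be the set of edges that precede $e$ and meet $e$;
\item $N_v(e)$ be the set of edges in $N(e)$ that contain $v$;
\item $B_v(e)=N(e)\setminus N_v(e)$.
\end{itemize}
By linearity, the sets $N_v(e)$ for $v\in e$ partition $N(e)$. We write $S_e$ for the palette of $e$.

\subsection{Background facts}
We need two elementary counts and one concentration inequality.

\begin{observation}
\label{count-obs}
Let $v\in e\in E$.
\begin{enumerate}
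\item[(a)] $|N_v(e)|\leq \min(D,\,2n/|e|)$, and hence $|N(e)|\leq 2n$.
\item[(b)] If $f\neq e$ is another edge containing $v$, then $|N(e)\cap B_v(f)|\leq P^2$.
\end{enumerate}
\end{observation}
\begin{proof}
The edges of $N_v(e)$ have size at least $|e|$ and are disjoint apart from $v$, so there are at most $n/(|e|-1)$ of them. This gives (a). An edge of $N(e)\cap B_v(f)$ contains a vertex from each of the disjoint sets $e\setminus\{v\}$ and $f\setminus\{v\}$, and these two vertices determine it. This gives (b).
\end{proof}

\begin{theorem}[Azuma's inequality \cite{azuma}]
\label{azuma-thm}
If $X_0,\dots,X_m$ is a martingale with $|X_j-X_{j-1}|\leq b$ for all $j$, then for every $t>0$,
$$
\Pr(|X_m-X_0|>t)\leq 2\exp\Bigl(-\frac{t^2}{2mb^2}\Bigr).
$$
\end{theorem}

\section{Main result}
\label{main-sec}
Fix $i\geq 2$ and $0<\epsilon\leq 1$, and define the constants
$$
M=(3/\epsilon)^{2i},\qquad K=2iM,\qquad \delta=\frac{\epsilon^3}{150\, i^2}.
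$$
We assume that $n\geq n_0$, where $n_0$ is large in terms of $i$ and $\epsilon$, and that
\begin{equation}
\label{P-eq}
P^2\leq \frac{\delta n}{6K}.
\end{equation}
Suppose that every palette has $Q=\lceil(1+3\epsilon)D\rceil$ colors, and let $T=(1+2\epsilon)D$. We will show that $H$ can be colored from these palettes.

The coloring procedure attaches a factor $Y_e(c)$ to every edge $e$ and every color $c$, whether or not $c\in S_e$. For $A\subseteq E$ we write $Y_A(c)=\prod_{g\in A}Y_g(c)$. For each edge $e$ in order, do the following.
\begin{enumerate}
\item[1.] Give each color $c$ the \emph{weight} $W_e(c)=Y_{N(e)}(c)$. Call $c$ \emph{usable} if $c\in S_e$ and $W_e(c)\leq M$. Let $Z_e$ be the total weight of the usable colors.
\item[2.] If $Z_e\geq T$, set $p_e(c)=W_e(c)/Z_e$ for usable $c$ and $p_e(c)=0$ for all other $c$, and give $e$ a random color with distribution $p_e$. If $Z_e<T$, set $p_e(c)=0$ for all $c$ and leave $e$ uncolored.
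\item[3.] Set $Y_e(c)=0$ if $e$ received the color $c$, and $Y_e(c)=1/(1-p_e(c))$ otherwise.
\end{enumerate}

A color already used in $N(e)$ has weight zero at $e$, so the resulting partial coloring is proper. In either case of step 2 we have $p_e(c)\leq W_e(c)/T$ and $p_e(c)\leq M/T\leq K/(2n)\leq 1/2$. Since $1/(1-x)\leq\exp(2x)$ for $0\leq x\leq 1/2$, it follows that
\begin{equation}
\label{Y-eq}
Y_e(c)=0\qquad\text{or}\qquad 1\leq Y_e(c)\leq \exp(K/n).
\end{equation}
Our task is to find an outcome in which $Z_e\geq T$ for every $e$. The next proposition is the only probabilistic step.

\begin{proposition}
\label{conc-prop}
With positive probability, the inequality
\begin{equation}
\label{conc-eq}
\Bigl|\frac1Q\sum_{c\in S_e}Y_A(c)-1\Bigr|\leq\delta
\end{equation}
holds for every edge $e$ and every set $A$ of the form $N(e)$ or $N(e)\cup B_v(f)\cup B_v(f')$, where $v\in e$ and $f,f'\in N_v(e)$ are not necessarily distinct.
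\end{proposition}
\begin{proof}
Fix $e$ and $A$, and list the edges of $A$ in order as $g_1,\dots,g_m$. By Observation~\ref{count-obs}(a), $m\leq 6n$. Let
$$
X_j=\sum_{c\in S_e}Y_{g_1}(c)\cdots Y_{g_j}(c),
$$
so that $X_0=Q$. Conditional on all choices made before $g_j$, each factor $Y_{g_j}(c)$ has mean $1$. Hence $X_0,\dots,X_m$ is a martingale.

For any edge $g$, the quantity $|Y_g(c)-1|$ equals $1$ if $g$ received $c$, and is at most $2p_g(c)$ otherwise. Thus $\sum_c|Y_g(c)-1|\leq 3$, and \eqref{Y-eq} gives $|X_j-X_{j-1}|\leq 3\exp(6K)$. Since $Q\geq n/i$, Theorem~\ref{azuma-thm} with $t=\delta Q$ shows that \eqref{conc-eq} fails with probability at most $2\exp(-\gamma n)$, where $\gamma>0$ depends only on $i$ and $\epsilon$.

By linearity $H$ has at most $n^2$ edges, and for each there are at most $1+(2n)^2$ sets $A$. As $n$ is large, a union bound finishes the proof.
\end{proof}

Fix an outcome as in Proposition~\ref{conc-prop}, and fix an edge $e$. By \eqref{conc-eq}, the palette $S_e$ has total weight at least $(1-\delta)Q$. We must show that little of this weight belongs to colors with $W_e(c)>M$. Define the following functions of a color:
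$$
R_f=Y_{B_v(f)}\ \text{ for } f\in N_v(e),\qquad F_v=\sum_{f\in N_v(e)}(R_f-1),\qquad F=\sum_{v\in e}|F_v|.
$$
Thus $R_f$ is the weight at $f$, without the factors coming from the vertex where $f$ meets $e$. We show first that a color can exceed the cap only if $F$ is large, and then that $F$ is small on average.

\begin{proposition}
\label{cap-prop}
If $F(c)\leq\epsilon D$, then $W_e(c)\leq M$.
\end{proposition}
\begin{proof}
We may assume that no edge of $N(e)$ has color $c$, since otherwise $W_e(c)=0$. For $v\in e$ let $s_v=\sum_{f\in N_v(e)}R_f(c)=|N_v(e)|+F_v(c)$. By Observation~\ref{count-obs}(a),
$$
0\leq s_v\leq(1+\epsilon)D\qquad\text{and}\qquad \sum_{v\in e}s_v\leq 2n+\epsilon D\leq 2iD.
$$

List $N_v(e)$ in order as $f_1,\dots,f_m$, and put $\pi_j=\prod_{\ell\leq j}(1-p_{f_\ell}(c))$. Since $N_v(f_j)=\{f_1,\dots,f_{j-1}\}$, we have $W_{f_j}(c)=R_{f_j}(c)/\pi_{j-1}$. Therefore
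$$
\pi_{j-1}-\pi_j=\pi_{j-1}\,p_{f_j}(c)\leq \pi_{j-1}W_{f_j}(c)/T=R_{f_j}(c)/T.
$$
Summing over $j$ gives $\pi_m\geq 1-s_v/T>0$, that is,
\begin{equation}
\label{tele-eq}
Y_{N_v(e)}(c)=\frac1{\pi_m}\leq\frac{1}{1-s_v/T}.
\end{equation}

The function $s\mapsto-\ln(1-s/T)$ is convex, vanishes at $0$, and is at most $\ln(3/\epsilon)$ at $s=(1+\epsilon)D$. So the right side of \eqref{tele-eq} is at most $(3/\epsilon)^{s_v/D}$. Multiplying over $v\in e$, we get $W_e(c)\leq(3/\epsilon)^{2i}=M$.
\end{proof}

For a real function $G$ of a color, write
$$
\avg{G}=\frac1Q\sum_{c\in S_e}W_e(c)\,G(c).
$$
This is linear and monotone in $G$, and $|\avg{1}-1|\leq\delta$ by \eqref{conc-eq}.

\begin{proposition}
\label{moment-prop}
We have $\avg{F^2}\leq 36\,\delta n^2$.
\end{proposition}
\begin{proof}
Let $f,f'\in N_v(e)$ be distinct, and let $A=N(e)\cup B_v(f)\cup B_v(f')$. By Observation~\ref{count-obs}(b), any two of these three sets share at most $P^2$ edges. So $W_eR_fR_{f'}$ is the product of $Y_A$ and at most $3P^2$ repeated factors $Y_g$ with $g\in A$. By \eqref{P-eq} and \eqref{Y-eq}, at every color
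$$
Y_A\leq W_eR_fR_{f'}\leq\exp(3KP^2/n)\,Y_A\leq(1+\delta)Y_A.
$$
Now \eqref{conc-eq} shows that $\avg{R_fR_{f'}}$ lies in $[1-\delta,1+3\delta]$. The same argument, with one or both of $B_v(f),B_v(f')$ omitted, puts $\avg{R_f}$, $\avg{R_{f'}}$ and $\avg{1}$ in this interval. Hence
$$
\avg{(R_f-1)(R_{f'}-1)}\leq 2(1+3\delta)-2(1-\delta)=8\delta.
$$
For the diagonal terms, \eqref{Y-eq} gives $0\leq R_f\leq\exp(2K)$, so $\avg{(R_f-1)^2}\leq 2\exp(4K)$.

Put $d=2n/|e|$. Then $|N_v(e)|\leq d$, and $d\geq\sqrt n$ by \eqref{P-eq}. Expanding the square and using that $n$ is large,
$$
\avg{F_v^2}\leq 8\delta d^2+2\exp(4K)\,d\leq 9\delta d^2.
$$
By the Cauchy--Schwarz inequality, $\avg{F^2}\leq|e|\sum_{v\in e}\avg{F_v^2}\leq 9\delta|e|^2d^2=36\,\delta n^2$.
\end{proof}

The theorem follows by combining the last two propositions.

\begin{proof}[Proof of Theorem~\ref{main-thm}]
By Proposition~\ref{cap-prop}, every color of $S_e$ that is not usable has $F(c)>\epsilon D\geq\epsilon n/i$. So Proposition~\ref{moment-prop} gives
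$$
\frac{Z_e}{Q}\geq\avg{1}-\frac{\avg{F^2}}{(\epsilon n/i)^2}\geq 1-\delta-\frac{36\,\delta i^2}{\epsilon^2}\geq 1-\frac{\epsilon}{4}.
$$
Thus $Z_e\geq(1-\epsilon/4)(1+3\epsilon)D\geq T$, and $e$ was colored. As $e$ was arbitrary, our outcome is a proper coloring of all of $H$. Hence, for $n\geq n_0$ and under \eqref{P-eq},
$$
\ql(H)\leq Q\leq(1+4\epsilon)\frac{n}{i-1}.
$$

Let $C=\min\bigl(\sqrt{\delta/(6K)},\,1/\sqrt{n_0}\bigr)$. If $H$ has any edges, then $P\geq 1$, and so the single condition $P\leq C\sqrt n$ implies both \eqref{P-eq} and $n\geq n_0$. For an arbitrary $\epsilon>0$, apply this with $\min(\epsilon/4,1)$ in place of $\epsilon$.
\end{proof}

\section{Dependence of $P$ on $\epsilon$}
Using projective planes, Faber and Harris \cite[Section 4]{fh} showed for $i\geq 3$ and $\epsilon<1$ that $C_{i,\epsilon}$ cannot exceed $\sqrt{(1+\epsilon)/(i-1)}$. So the order $\sqrt n$ in Theorem~\ref{main-thm} is best possible. Their proof of the theorem requires $P/\sqrt n$ to be exponentially small in $1/\epsilon$, even for large $n$. For fixed $i$ and large $n$, the proof above gives a polynomial dependence.

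\begin{corollary}
Let $i\geq 2$ and $0<\epsilon\leq 1$, and let $n$ be sufficiently large in terms of $i$ and $\epsilon$. Every $n$-vertex linear hypergraph $H$ with $\rho\geq i$ and $P\leq(\epsilon/12)^{3i}\sqrt n$ has $\ql(H)\leq(1+\epsilon)\frac{n}{i-1}$.
\end{corollary}
\begin{proof}
Apply Section~\ref{main-sec} with $\epsilon/4$ in place of $\epsilon$. Condition \eqref{P-eq} becomes
$$
\frac{P^2}{n}\leq\frac{\epsilon^3(\epsilon/12)^{2i}}{115200\,i^3},
$$
which holds because $\epsilon^{4i}\leq\epsilon^3$ and $12^{4i}\geq 115200\,i^3$ for $i\geq 2$.
\end{proof}

\end{document}
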